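# Short proofs of the correspondence between ℙ¹ and the equivariant resolved conifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yang, Zhang and Zhou proved that an explicit affine change of times turns the genus zero descendant potential of the resolved conifold, with the diagonal or anti-diagonal action, into that of $\mathbb P^1$. We give an elementary proof that treats both actions at once and rests on three identities in a two-dimensional algebra. We also give a short, independent proof of the all-genus extension due to Xiong, Yu and Zhou, by exponentiating the Virasoro constraints of $\mathbb P^1$ along $x\mapsto e^x-1$.

## 1. Introduction

### 1.1. The statements

Let $\phi_1=1$ and $\phi_2=H$ be the standard basis of $H^*(\mathbb P^1)$. Let $\mathbb E$ be the Hodge bundle on $\overline{\mathcal M}_{g,n}(\mathbb P^1,d)$, and put $\mathcal N=R\pi_*\mathrm{ev}^*\mathcal O(-1)$, of rank $1-g-d$. We consider the potentials

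$$
\mathcal F^Y_g(t;q)=\sum_{n,d}\frac{q^d}{n!}\int_{[\overline{\mathcal M}_{g,n}(\mathbb P^1,d)]^{\rm vir}}C^Y\prod_{j=1}^n\sum_{\alpha,k}t^{\alpha,k}\psi_j^k\,\mathrm{ev}_j^*\phi_\alpha ,
$$

where, with $c$ the total Chern class,

$$
C^{\rm P}=1,\qquad C^{\rm di}=\frac1{c(\mathcal N)^2},\qquad C^{\rm ad}=\frac{(-1)^{1-g-d}}{c(\mathcal N)\,c(\mathcal N^\vee)},\qquad C^{\rm tw}=\frac{C^{\rm di}}{c(\mathbb E^\vee)^2}.
$$

The first gives the theory of $\mathbb P^1$, whose times we call $s^{\alpha,k}$. The next two give the theory of $\mathcal O(-1)\oplus\mathcal O(-1)$ with fibre weights $(1,1)$ and $(1,-1)$. The last is the Hodge-twisted diagonal theory of [XYZ], which equals the diagonal theory in genus zero.

Put $\tilde s^{\alpha,k}=s^{\alpha,k}-\delta_{\alpha,1}\delta_{k,1}$, and encode the times by two series:

$$
f(x)=\sum_k\tilde s^{1,k}\frac{x^k}{k!},\qquad h(x)=\sum_k s^{2,k}\frac{x^k}{k!}.
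$$

Define $\tilde t,\hat f,\hat h$ from $t$ in the same way. Let $(\sigma,\nu)=(1,0)$ for di and tw, and $(\sigma,\nu)=(i,1)$ for ad, where $i=\sqrt{-1}$. Define $t(s)$ and $A(s)$ by

$$
\hat f(x)=\sigma^{-1}f(\sigma e^x),\qquad \hat h(x)=e^xh(\sigma e^x)+2x\hat f'(x)+\nu\hat f(x),\qquad A=\int_0^\sigma fh\,dx. \tag{1}
$$

Taking Taylor coefficients gives the change of times of [LYZZ]:

$$
\tilde t^{1,k}=\sum_n\frac{\sigma^{n-1}n^k}{n!}\tilde s^{1,n},\qquad t^{2,k}=(2k+\nu)\,\tilde t^{1,k}+\sum_n\frac{\sigma^n(n+1)^k}{n!}s^{2,n}.
$$

Termwise integration shows that $A$ is their $A_{\rm di}$ or $A_{\rm ad}$. The following identities hold in

$$
\mathcal B=\mathbb C[[s^{1,0}-\sigma,\,s^{2,0},s^{1,1},s^{2,1},\dots;q]].
$$

**Theorem 1** (Liu–Yang–Zhang–Zhou [LYZZ]). *For $Y={\rm di},{\rm ad}$,*

$$
\mathcal F^{\rm P}_0(s;q)=\mathcal F^Y_0(t(s);q)+A(s).
$$

**Theorem 2** (Xiong–Yu–Zhou [XYZ]). *For $Y={\rm tw},{\rm ad}$ and all $g\ge0$,*

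$$
\mathcal F^{\rm P}_g(s;q)=\mathcal F^Y_g(t(s);q)+\delta_{g,0}A(s).
$$

We use the geometric signs, as [XYZ] does. In [LYZZ] the anti-diagonal pairing and genus zero potential have the opposite sign, which is compensated there by $\epsilon\mapsto i\epsilon$.

### 1.2. Earlier proofs and what is new

The proof of Theorem 1 in [LYZZ] treats the two actions separately, in six lemmas. It compares Bessel and hypergeometric formulas for the deformed flat coordinates by means of almost duality. It then compares the two-point functions case by case, using the Euler vector field. That paper also conjectures the identities in all genera, without the Hodge twist, and checks that the predicted potentials in genus one and two satisfy the topological recursion relations.

The proof of Theorem 2 in [XYZ], a paper of more than 45 pages, uses Landau–Ginzburg mirrors, $R$-matrices, Eynard–Orantin recursion and shifts of ancestor backgrounds. It determines the constant terms separately, and it quotes [LYZZ] for genus zero.

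The new contribution of this paper is the two proofs.

* **Section 2 proves Theorem 1.** It starts where [LYZZ] starts, from the primary potentials and the standard genus zero reconstruction formula. It needs no closed formulas for the deformed flat coordinates, no almost duality, no Euler field and no individual two-point functions.
* **Section 3 proves Theorem 2**, including genus zero and the constant terms, by one commutator computation. It quotes two substantial but classical results: the Virasoro constraints for $\mathbb P^1$ and quantum Riemann–Roch. Neither involves the change of times (1), and neither is used in Section 2.

Section 4 recovers the genus one and two checks of [LYZZ] without computation, and shows that the Hodge twist cannot be dropped.

The maps $v(u)$ in Section 2 come from [LYZZ]. The map $M$ used there is modelled on Legendre-type transformations [Du, SS]. The use of a Virasoro group element to produce a Riemann–Roch operator is inspired by work on Hodge integrals [Al, LW]; see also [LY]. The substitution $x\mapsto\log x$ also appears on the spectral curves of [XYZ].

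### 1.3. Why the substitution makes sense

Give $t^{\alpha,k}$ weight $k+\alpha-2$. The virtual dimension is $2g-2+2d+n$. So the coefficient of $q^d$ in $\mathcal F_g^Y$ contains only monomials of weight at most $2g-2+2d$, with equality for $Y={\rm P}$.

Call $t^{1,0},t^{1,1},t^{2,0},q$ the *small* variables. All other times have positive weight, so

$$
\mathcal F^Y_g\in\mathcal A:=\mathbb C[\text{other times}][[t^{1,0},t^{1,1},t^{2,0},q]].
$$

Modulo the maximal ideal $\mathfrak m$ of $\mathcal B$ we have $f=\sigma-x$ and $h=0$, hence $\hat f=1-e^x$ and $\hat h(0)=0$. Thus (1) sends the small variables into $\mathfrak m$ and defines a homomorphism $\mathcal A\to\mathcal B$. Also, $\mathcal F_g^{\rm P}(s;q)$ is coefficientwise polynomial in $s^{1,0}$, so it lies in $\mathcal B$.

## 2. Genus zero

### 2.1. The standard reconstruction formula

Write $u=u_1+u_2H$, $Q=qe^{u_2}$ and $\xi=Q/(1-Q)$. The primary potentials (see [Br] for the conifold) give the following pairings and quantum products.

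| | primary potential | $(1,du)$ | $(H,du)$ | $H*H$ |
|---|---|---|---|---|
| P | $\frac12u_1^2u_2+Q$ | $du_2$ | $du_1$ | $Q$ |
| di | $\frac12u_1^2u_2+\frac13u_1^3+\mathrm{Li}_3(Q)$ | $2du_1+du_2$ | $du_1$ | $\xi(1-2H)$ |
| ad | $-\frac12u_1^2u_2+\mathrm{Li}_3(Q)$ | $-du_2$ | $-du_1$ | $-\xi$ |

In each theory $\mathcal F_0$ is reconstructed as follows [DW; Du, Lecture 6]. The gradients $S_\alpha(z)=\sum_kS_{\alpha,k}z^k$ of the deformed flat coordinates satisfy

$$
\partial_\gamma S_\alpha=z\,\phi_\gamma*S_\alpha,\qquad S_\alpha|_{q=0}=e^{zu_1}(1+zu_2H)\phi_\alpha, \tag{2}
$$

where $\partial_\gamma=\partial/\partial u_\gamma$. By the divisor equation and the dimension bound, their components lie in $\mathbb C[z][[u_1,Q]][u_2]$. For $\mathbb P^1$, each $S_{\alpha,k}$ is polynomial in $u_1,u_2,Q$. Put

$$
\sum_{k,l}\Omega_{\alpha,k;\beta,l}\,z^kw^l=\frac{(S_\alpha(z),S_\beta(w))-(\phi_\alpha,\phi_\beta)}{z+w},
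$$

$$
V=\sum\tilde t^{\alpha,k}S_{\alpha,k},\qquad W=\frac12\sum\tilde t^{\alpha,k}\tilde t^{\beta,l}\,\Omega_{\alpha,k;\beta,l}.
$$

The topological solution $u(t)$ is given by $(u(t),\phi_\alpha)=\partial^2\mathcal F_0/\partial t^{1,0}\partial t^{\alpha,0}$. It satisfies

$$
V(u(t))=0,\qquad \mathcal F_0(t)=W(u(t)). \tag{3}
$$

It equals $(t^{1,0},t^{2,0})$ when the higher times vanish. By the weight bound, it is zero when the small variables vanish.

For vector fields $U,U'$ define

$$
\omega(U,U')=(U*U',du),\qquad DU=\partial_2U-H*\partial_1U .
$$

We have $\omega(U,U')=(U,U')\,du_1+(H*U,U')\,du_2$, and the product does not depend on $u_1$. Hence

$$
d\omega(U,U')=\big[(DU,U')+(U,DU')\big]\,du_2\wedge du_1. \tag{4}
$$

Directly from (2),

$$
DV=0,\qquad dW=\tfrac12\omega(V,V),\qquad W|_{u=0,\,q=0}=0, \tag{5}
$$

$$
V|_{q=0}=\hat f(u_1)+\big(\hat h(u_1)+u_2\hat f'(u_1)\big)H. \tag{6}
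$$

From now on $u,\omega,V,W$ refer to the conifold, with $t=t(s)$. For $\mathbb P^1$ we write $v,\omega^{\rm P},V^{\rm P},W^{\rm P}$, and (6) holds with $f,h,v$ in place of $\hat f,\hat h,u$. We work over the ring $\mathcal B_0[[u_1,Q]][u_2]$, where $\mathcal B_0=\mathcal B/(q)$.

### 2.2. Proof of Theorem 1

**Step 1: three identities.** Define a map $v(u)$ and vector fields $a,b$ as follows.

| | $v_1$ | $v_2$ | $a$ | $b$ |
|---|---|---|---|---|
| di | $e^{u_1}(1+Q)$ | $2u_1+u_2$ | $1$ | $e^{u_1}(Q+(1-Q)H)$ |
| ad | $ie^{u_1}(1-2Q)$ | $2u_1+u_2+\log(1-Q)$ | $-i(1+H)$ | $ie^{u_1}(1-Q)H$ |

Then

$$
b*b=qe^{v_2},\qquad (a*a,du)=dv_2,\qquad (a*a*b,du)=dv_1. \tag{7}
$$

Indeed, in the diagonal case $(1,du)=2du_1+du_2$, and

$$
b*b=e^{2u_1}\big(Q^2+2Q(1-Q)H+Q(1-Q)(1-2H)\big)=e^{2u_1}Q,
$$

$$
(b,du)=e^{u_1}\big((1+Q)\,du_1+Q\,du_2\big).
$$

In the anti-diagonal case $b*b=e^{2u_1}Q(1-Q)$, and

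$$
a*a=\xi-1-2H,\qquad a*a*b=ie^{u_1}\big(2Q+(2Q-1)H\big).
$$

Their pairings with $du$ are $2du_1+(1-\xi)du_2$ and $ie^{u_1}((1-2Q)du_1-2Q\,du_2)$, as required.

For a vector field $U=U_1+U_2H$ of the $\mathbb P^1$ theory, set

$$
MU=U_1(v(u))\,a+U_2(v(u))\,a*b .
$$

The values of $\omega^{\rm P}$ on $(1,1)$, $(1,H)$ and $(H,H)$ are $dv_2$, $dv_1$ and $qe^{v_2}dv_2$. So (7) and bilinearity give

$$
\omega(MU,MU')=v^*\omega^{\rm P}(U,U'). \tag{8}
$$

Modulo $Q$ we have

$$
v_1=\sigma e^{u_1},\quad v_2=2u_1+u_2,\quad a=\sigma^{-1}(1+\nu H),\quad a*b=e^{u_1}H. \tag{9}
$$

In particular, $M1=a$ and $MH=a*b$ form a basis.

**Step 2: $MV^{\rm P}=V$.** The fields $1,H,V^{\rm P}$ are killed by the operator $D$ of the $\mathbb P^1$ theory. By (4) and (8), $\omega(X,X')$ is therefore closed for all $X,X'\in\{M1,MH,MV^{\rm P}\}$. That is,

$$
(DX,X')+(X,DX')=0 .
$$

Since $M1$ is constant, $D(M1)=0$. The pairs $(MH,M1)$ and $(MH,MH)$ now show that $D(MH)$ is orthogonal to a basis, so it is zero. The pairs $(MV^{\rm P},M1)$ and $(MV^{\rm P},MH)$ then give $D(MV^{\rm P})=0$.

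By (6), (9) and (1), modulo $Q$,

$$
\begin{aligned}
MV^{\rm P}&=\sigma^{-1}f(\sigma e^{u_1})(1+\nu H)+e^{u_1}\big(h(\sigma e^{u_1})+(2u_1+u_2)f'(\sigma e^{u_1})\big)H\\
&=\hat f(u_1)+\big(\hat h(u_1)+u_2\hat f'(u_1)\big)H=V .
\end{aligned}
$$

Suppose $MV^{\rm P}-V$ is nonzero, with lowest term $Q^dp(u_1,u_2)$, where $d\ge1$. Applying $D$ gives $(d+\partial_2-H\partial_1)p=0$, where now $H^2=0$. Since $p$ is polynomial in $u_2$, a power of $\partial_2-H\partial_1$ kills it. Hence $p=0$, a contradiction.

**Step 3: $W^{\rm P}(v(u))=W(u)+A$.** By (5), (8) and Step 2,

$$
v^*dW^{\rm P}=\tfrac12\omega(MV^{\rm P},MV^{\rm P})=dW .
$$

So $W^{\rm P}(v(u))-W(u)$ is killed by $\partial_1$ and $\partial_2$. It has no term $Q^dp$ with $d\ge1$, because $d+\partial_2$ is injective on polynomials in $u_2$. It therefore equals its value at $u=0$, $q=0$.

At that point $W=0$ and $v=(\sigma,0)$. On the line $v_2=0$, $q=0$, formulas (5) and (6) give $dW^{\rm P}=f(v_1)h(v_1)\,dv_1$, and $W^{\rm P}=0$ at $v_1=0$. So the value is $\int_0^\sigma fh\,dx=A$.

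**Step 4: evaluation.** By (3) and Step 2, both $v(u(t(s)))$ and the topological solution $v(s)$ are zeros of $V^{\rm P}$. Both are congruent to $(\sigma,0)$ modulo $\mathfrak m$. Since $V^{\rm P}\equiv(\sigma-v_1)-v_2H$ modulo $\mathfrak m$, such a zero is unique by the formal implicit function theorem. Hence

$$
\mathcal F_0^{\rm P}(s)=W^{\rm P}\big(v(u(t(s)))\big)=W(u(t(s)))+A=\mathcal F_0^Y(t(s))+A.\qquad\blacksquare
$$

## 3. All genera

Regard each partition function $Z^Y=\exp\sum_g\epsilon^{2g-2}\mathcal F^Y_g$ as a function of a pair $(f,h)$ with coordinates $s^{\alpha,k}$. Write $Z=Z^{\rm P}$ and $\partial_{\alpha,k}=\partial/\partial s^{\alpha,k}$.

### 3.1. The quoted results

**Virasoro constraints for $\mathbb P^1$** ([OP, Theorem 3]; also [Gi, DZ]). For $m\ge1$ we have $L_mZ=0$, where

$$
\begin{aligned}
L_m={}&\sum_{k\ge1}\frac{(m+k)!}{(k-1)!}\big(\tilde s^{1,k}\partial_{1,m+k}+s^{2,k-1}\partial_{2,m+k-1}\big)\\
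&+2\sum_{k\ge0}\alpha_{m,k}\,\tilde s^{1,k}\partial_{2,m+k-1}+\epsilon^2\sum_{j=1}^{m-1}j!\,(m-j)!\,\partial_{2,j-1}\partial_{2,m-j-1}.
\end{aligned}
$$

Here $\alpha_{m,0}=m!$, and $\alpha_{m,k}=\frac{(m+k)!}{(k-1)!}\sum_{j=k}^{m+k}\frac1j$ for $k\ge1$.

**Quantum Riemann–Roch** ([CG, Theorem 1], for the class $\mathcal O-\mathcal O(-1)$, whose Chern character is $H$). Let

$$
\mathcal E=R\pi_*\mathrm{ev}^*(\mathcal O-\mathcal O(-1))=1-\mathbb E^\vee-\mathcal N .
$$

For constants $\gamma_r$, the partition function with $C=\exp\sum_{r\ge1}\gamma_r\,\mathrm{ch}_r\,\mathcal E$ is

$$
\Big(\exp\Big(\sum_{r=2,4,\dots}\gamma_r\frac{B_r}{r!}\Delta_r\Big)Z\Big)\big(f,\ h+\tfrac12\gamma_1f\big). \tag{10}
$$

Here the $B_r$ are the Bernoulli numbers, and $\Delta_r$ is the quantization of $Hz^{r-1}$:

$$
\Delta_r=-\sum_{k\ge0}\tilde s^{1,k}\partial_{2,k+r-1}+\frac{\epsilon^2}2\sum_{j+k=r-2}(-1)^j\partial_{2,j}\partial_{2,k}.
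$$

The shift of $h$ is the factor $e^{\gamma_1H/2}$ in the twisted dilaton shift of [CG]. The scalar prefactors in their theorem equal $1$ in this case.

We also use the string equation and Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ [Mu].

### 3.2. One family of operators

For a series $p(x)$, let $J[p]$ be the derivative in the direction $\delta h=p'$. Thus $J[1]=0$, and $J[x^k/k!]=\partial_{2,k-1}$ for $k\ge1$. For a symmetric series $K(x,y)=\sum K_{jk}x^jy^k$ with $K_{00}=0$, put

$$
T_Kf(x)=K(x,0)f(0)+\int_0^xK(x,y)f'(y)\,dy,
$$

$$
N_K=2J[T_Kf]+\epsilon^2\sum_{j,k}K_{jk}\,J[x^j]J[x^k].
$$

The operators $N_K$ commute with each other, because they differentiate only in $h$ and their coefficients do not depend on $h$. For $w\in x^2\mathbb C[[x]]$, let $\Lambda_w$ be the derivative in the direction $(\delta f,\delta h)=(wf',(wh)')$.

Both quoted theorems can be written with these operators. The first line of $L_m$ is $\Lambda_{x^{m+1}}$. For $K=\sum_{j=0}^mx^{m-j}y^j$, integration gives $T_K(x^k/k!)=\alpha_{m,k}\,x^{m+k}/(m+k)!$, so the second line of $L_m$ is $N_K$. By linearity, the Virasoro constraints say

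$$
(\Lambda_w+N_{K_w})Z=0,\qquad K_w=\frac{w(x)-w(y)}{x-y}. \tag{11}
$$

For $K=(x-y)^r/r!$ with $r\ge2$ even, the beta integral gives $T_K(x^k/k!)=x^{k+r}/(k+r)!$. Expanding $K$ by the binomial theorem in the second-order term, we get

$$
N_{(x-y)^r/r!}=-2\Delta_r. \tag{12}
$$

### 3.3. Exponentiating the constraints

For a series $\varphi=x+O(x^2)$, let

$$
(P_\varphi\Phi)(f,h)=\Phi\big(f\circ\varphi,\ \varphi'\cdot(h\circ\varphi)\big).
$$

Give $q$ weight $-2$ and $\epsilon$ weight $-1$, so that $Z$ has weight zero. The operators $N_K$, $\Lambda_w$ and $P_\varphi-1$ strictly lower the weight. So in the next proposition and its proof every coefficient is a finite sum, polynomial in the parameter $\tau$.

**Proposition 3.** *For every $\varphi=x+O(x^2)$,*

$$
Z=P_\varphi\,e^{N_K}Z,\qquad\text{where}\quad K=\log\frac{\varphi(x)-\varphi(y)}{x-y}.
$$

*Proof.* First let $K$ be any symmetric kernel with $K_{00}=0$, and write $\varphi^*K=K(\varphi(x),\varphi(y))$. The chain rule gives $J[p]P_\varphi=P_\varphi J[p\circ\varphi]$. Substitution in the integral gives $(T_Kf)\circ\varphi=T_{\varphi^*K}(f\circ\varphi)$. Hence

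$$
N_KP_\varphi=P_\varphi N_{\varphi^*K}.
$$

Differentiating at $\varphi=x$ in the direction $w$ gives $[\Lambda_w,N_K]=-N_{w\cdot K}$, where $w\cdot K=(w(x)\partial_x+w(y)\partial_y)K$. Since the $N$'s commute,

$$
\Lambda_we^{N_K}=e^{N_K}(\Lambda_w-N_{w\cdot K}).
$$

Now replace $\varphi$ by the family $\varphi(\tau x)/\tau$, and let $K$ be the corresponding family of logarithms. Put $w=\partial_\tau\varphi/\varphi'=O(x^2)$. Then $\partial_\tau P_\varphi=P_\varphi\Lambda_w$, so

$$
\partial_\tau\big(P_\varphi e^{N_K}Z\big)=P_\varphi e^{N_K}\big(\Lambda_w+N_{\partial_\tau K-w\cdot K}\big)Z .
$$

The derivation $\partial_\tau-w(x)\partial_x-w(y)\partial_y$ kills $\varphi(x)$ and $\varphi(y)$, and it sends $-\log(x-y)$ to $K_w$. Thus $\partial_\tau K-w\cdot K=K_w$, and the right side vanishes by (11). At $\tau=0$ we have $\varphi=x$ and $K=0$, which proves the claim. $\blacksquare$

### 3.4. Proof of Theorem 2

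Take $\varphi=e^x-1$. Then

$$
K=\frac{x+y}2+K_0,\qquad K_0=\log\frac{\sinh\frac{x-y}2}{\frac{x-y}2}=\sum_{r=2,4,\dots}\frac{B_r}r\,\frac{(x-y)^r}{r!}.
$$

Put $Z^\circ=e^{N_{K_0}}Z$. We express both sides of the theorem through $Z^\circ$.

**The conifold side.** By the formula for $\mathcal E$ and Mumford's relation,

$$
C^{\rm tw}=c(\mathcal E)^2,\qquad C^{\rm ad}=(-1)^{1-g-d}\,c(\mathcal E)c(\mathcal E^\vee).
$$

Recall that $\log c=\sum_{r\ge1}(-1)^{r-1}(r-1)!\,\mathrm{ch}_r$. Both $c(\mathcal E)^2$ and $c(\mathcal E)c(\mathcal E^\vee)$ therefore have $\gamma_r=-2(r-1)!$ for even $r$. They have $\gamma_1=2$ and $\gamma_1=0$ respectively.

By (12), the operator in (10) is $e^{N_{K_0}}$ in both cases. Absorbing the sign of $C^{\rm ad}$ into $q$ and $\epsilon$, we obtain

$$
Z^Y(f,h;q,\epsilon)=Z^\circ\big(f,\ h+(1-\nu)f;\ q/\sigma^2,\ \epsilon/\sigma\big),\qquad Y={\rm tw},{\rm ad}. \tag{13}
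$$

**The $\mathbb P^1$ side.** The operator $N_{(x+y)/2}=J[2xf-\int_0^xf]$ generates the translation $h\mapsto h+2xf'+f$. So Proposition 3 reads

$$
Z(f,h)=Z^\circ\big(f\circ\varphi,\ e^x(h\circ\varphi)+2x(f\circ\varphi)'+f\circ\varphi\big). \tag{14}
$$

The string equation says that the derivative of $\log Z$ in the direction $(f',h')$ is $-f(0)h(0)/\epsilon^2$. Integrate it from $0$ to $\sigma$, and then use the fact that $Z$ has weight zero:

$$
\begin{aligned}
Z(f,h;q,\epsilon)&=e^{A/\epsilon^2}Z\big(f(\sigma+x),\,h(\sigma+x);\,q,\epsilon\big)\\
&=e^{A/\epsilon^2}Z\big(\sigma^{-1}f(\sigma+\sigma x),\,h(\sigma+\sigma x);\,q/\sigma^2,\epsilon/\sigma\big).
\end{aligned}
$$

The integration is legitimate because each $\mathcal F_g^{\rm P}$ is coefficientwise polynomial in $s^{1,0}$.

All times of the last pair lie in $\mathfrak m$, so we may substitute that pair into (14). Since $\sigma+\sigma\varphi=\sigma e^x$, formulas (1) and (13) give

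$$
Z(f,h;q,\epsilon)=e^{A/\epsilon^2}Z^\circ\big(\hat f,\ \hat h+(1-\nu)\hat f;\ q/\sigma^2,\epsilon/\sigma\big)=e^{A/\epsilon^2}Z^Y(\hat f,\hat h;q,\epsilon).
$$

Taking logarithms proves the theorem. $\blacksquare$

## 4. Two consequences

**The recursion relations.** The homomorphism $\mathcal A\to\mathcal B$ is injective. Indeed, polynomials $f,h$ can have arbitrary finite jets at $\sigma$, so the linear parts of the $t^{\alpha,k}(s)$ are linearly independent. Hence $\mathcal F_g^{\rm tw}$ and $\mathcal F_g^{\rm ad}$ are the only elements of $\mathcal A$ that satisfy the identities of Theorem 2.

In [LYZZ, §4], these identities are solved for $g=1,2$ in terms of derivatives of $u(t)$. The solutions lie in $\mathcal A$, since they divide by, and take logarithms of, only series that equal $1$ when the small variables vanish. With the geometric signs, they are therefore $\mathcal F_g^{\rm tw}$ and $\mathcal F_g^{\rm ad}$.

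Twisted Gromov–Witten potentials obey all the universal equations that come from tautological relations on $\overline{\mathcal M}_{g,n}$. In particular they obey the topological recursion relations and the Belorousski–Pandharipande equation checked in [LYZZ].

**The Hodge twist cannot be dropped.** In genus one, $C^{\rm di}-C^{\rm tw}=-2\lambda_1C^{\rm tw}$, where $\lambda_1=c_1(\mathbb E)$. So at $q=0$ the difference $\mathcal F_1^{\rm di}-\mathcal F_1^{\rm tw}$ contains only monomials of weight at most $-1$.

Take $s^{1,0}=1+y$ and all other $s^{\alpha,k}=0$. Then $t^{1,0}=y$ and $t^{1,1}=t^{2,0}=0$, and the remaining times are constants. Those times have positive weight, so only the one-point invariant contributes to first order in $y$. By Theorem 2,

$$
\mathcal F^{\rm di}_1(t(s);0)-\mathcal F_1^{\rm P}(s;0)=y\int_{\overline{\mathcal M}_{1,1}\times\mathbb P^1}(2H-\lambda_1)(-2\lambda_1)+O(y^2)=-\frac y6+O(y^2).
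$$

Thus the untwisted diagonal identity fails in genus one.
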